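# Dimension, Randomness, and Kolmogorov Complexity in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that polynomial-time randomness can be extracted from every individual sequence at any rate below its polynomial-time dimension. If $\dim_{\rm p}(S)>\beta>0$, then there is a p-random sequence whose first $m$ bits are computed in polynomial time from the first $m/\beta$ bits of $S$ and $o(m)$ bits of advice. No unproven hypothesis is used.

The same method relates polynomial-time dimension to the rate $\mathcal K_{\rm p}$ of polynomial-time Kolmogorov complexity. If $\gamma$ is the infimum of the complexity rates of the p-random sequences, then $\gamma\dim_{\rm p}(X)\le\mathcal K_{\rm p}(X)\le\dim_{\rm p}(X)$ for every set $X$ of sequences. A corresponding bound is proven for individual strings.

The constant $\gamma$ is characterized by natural proofs and circuit lower bounds. This gives a necessary and sufficient condition for dimension to equal Kolmogorov complexity rate in polynomial time. The condition holds if NP is easy on average.

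**Keywords**: average-case complexity, dimension, Kolmogorov complexity, martingales, natural proofs, prediction, randomness extraction.

## 1 Introduction

The theory of effective dimension rests on an identity between two ways of measuring information. One asks how well a sequence can be predicted, and the other asks how briefly it can be described. Lutz [18] defined the dimensions of individual strings and sequences by betting strategies and proved that $K(w)=|w|\dim(w)+O(1)$ for all strings $w$. Mayordomo [19] proved that every sequence $S$ satisfies

$$\dim(S)=\liminf_{n\to\infty}\frac{K(S[0..n-1])}{n}.\tag{1.1}$$

Both sides of (1.1) have polynomial-time versions. On the left is the dimension $\dim_{\rm p}$ that Lutz [17] introduced to study complexity classes. On the right is the rate $\mathcal K_{\rm p}$ of polynomial-time Kolmogorov complexity. Hitchcock and Vinodchandran [12] showed that $\mathcal K_{\rm p}\le\dim_{\rm p}$ and raised the question of equality (see also [25]). Their results give equality if ${\rm P}={\rm NP}$.

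Nandakumar, Pulari, Akhil S, and Sarma [21] showed that equality fails if one-way functions exist. They also proved a converse for gaps that occur almost surely under a samplable distribution. This leaves open what a gap on a single sequence implies, and what hypothesis is actually needed for equality.

This paper answers both questions. The starting point is an extraction theorem. We show that if $\dim_{\rm p}(S)>\beta>0$, then there is a p-random sequence $R$ such that

$$K^t\big(R[0..m-1]\ \big|\ S[0..\lfloor m/\beta\rfloor-1]\big)=o(m),\tag{1.2}$$

where $t$ is a fixed polynomial. The sequence $S$ may be computable, so it need not contain any entropy for an extractor to find. Its unpredictability is all that we use.

It follows that every gap between dimension and complexity is already visible on random sequences. Let

$$\gamma=\inf\{\mathcal K_{\rm p}(R)\mid R\text{ is p-random}\}.$$

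We prove that every set $X$ of sequences satisfies

$$\gamma\dim_{\rm p}(X)\le\mathcal K_{\rm p}(X)\le\dim_{\rm p}(X),\tag{1.3}$$

and that the same holds for strong dimension. No larger constant can replace $\gamma$. Behind (1.3) is a theorem about strings. If $\gamma>0$, then for every polynomial $t$ and every $\epsilon>0$ there is one polynomial-time predictor whose total log-loss on every sufficiently long string $w$ is at most

$$(1/\gamma+\epsilon)K^t(w)+|w|^\epsilon.\tag{1.4}$$

Finally, we identify $\gamma$. If E requires circuits of exponential size, then $\gamma$ is the supremum of the compression ratios that can be ruled out by natural proofs. Otherwise $\gamma=0$. In particular, the polynomial-time version of (1.1) holds if NP is easy on average, and its failure on even one sequence implies that NP is hard on average.

We do not determine the value of $\gamma$. A proof that $\gamma<1$ would separate P from NP, and a proof that $\gamma>0$ would rule out one-way functions. If one-way functions exist, then the left half of (1.3) is vacuous, although (1.2) is not. We show that $\gamma$ takes every rational value in $(0,1)$ relative to some oracle.

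Earlier work, including the sources of the techniques used here, is discussed at the end of section 6.

## 2 Preliminaries

Strings and sequences are binary, and $\mathbf C$ is the set of all sequences. We write $\lambda$ for the empty string, $\sqsubseteq$ for the prefix relation, and $S{\upharpoonright}n$ for $S[0..n-1]$. Logarithms are base 2. Polynomials used as time bounds have nonnegative coefficients.

**Definition.**

1. A *martingale* is a function $d$ from strings to positive rationals such that $d(w)=\frac12(d(w0)+d(w1))$ for all $w$.
2. A *predictor* is a function $\pi$ from strings to positive rationals such that $\pi(\lambda)=1$ and $\pi(w)=\pi(w0)+\pi(w1)$ for all $w$. Its *loss* on $w$ is $L_\pi(w)=\log\frac1{\pi(w)}$.
3. A *p-martingale* or *p-predictor* is one whose values are exactly computable in polynomial time.
4. A sequence is *p-random* if every p-martingale is bounded on its prefixes.

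If $\pi$ is a predictor, then $2^{s|w|}\pi(w)$ is an $s$-gale in the sense of [18]. Nothing is lost by requiring exact positive values [14], and the following definition agrees with the usual ones in terms of gales [17, 11, 1].

**Definition.** The *p-dimension* of $X\subseteq\mathbf C$ is

$$\dim_{\rm p}(X)=\inf_\pi\ \sup_{S\in X}\ \liminf_{n\to\infty}\frac{L_\pi(S{\upharpoonright}n)}n,$$

where $\pi$ ranges over p-predictors. The *strong p-dimension* ${\rm Dim}_{\rm p}(X)$ is obtained by using $\limsup$ in place of $\liminf$.

Fix a universal machine that simulates every machine with polynomial overhead. Then $K^t(w)$ is the length of a shortest program that prints $w$ within $t(|w|)$ steps. In $K^t(w\mid x)$ the program is given $x$ and has $t(|w|+|x|)$ steps.

**Definition.** The *complexity rate* of $X\subseteq\mathbf C$ is

$$\mathcal K_{\rm p}(X)=\inf_t\ \sup_{S\in X}\ \liminf_{n\to\infty}\frac{K^t(S{\upharpoonright}n)}n,$$

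where $t$ ranges over polynomials. The *strong complexity rate* $\mathcal K^{\rm str}_{\rm p}(X)$ is obtained by using $\limsup$ in place of $\liminf$.

We write $\dim_{\rm p}(S)$ for $\dim_{\rm p}(\{S\})$, and similarly for the other three quantities. The following facts are known.

**Observations 2.1.**

1. *Every p-random sequence has p-dimension 1.*
2. *For every p-predictor $\pi$ there is a polynomial $t$ such that $K^t(w)\le L_\pi(w)+O(\log(|w|+2))$. Hence $\mathcal K_{\rm p}\le\dim_{\rm p}$ and $\mathcal K_{\rm p}^{\rm str}\le{\rm Dim}_{\rm p}$.*

*Proof.* Part 1 holds because $2^{|w|}\pi(w)$ is a martingale. For part 2, assign to the strings $w$ of each length consecutive subintervals of $[0,1)$ of lengths $\pi(w)$. The interval of $w$ contains a dyadic rational with at most $L_\pi(w)+1$ bits. From this rational and $|w|$, the bits of $w$ are recovered one at a time in polynomial time. □

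## 3 Martingales and Parsing

In this section we convert a martingale $d$ into a predictor. The predictor parses its input into phrases, ending each phrase as soon as a short hash of the phrase looks random to $d$. Few strings have hashes that fail to look random, so the predictor's loss on a phrase is little more than the length of the hash. A large total loss therefore produces a long string on which $d$ does not win.

**Notation.** Throughout this section $n\ge64$ and $C\ge1$ are integers, and

$$g=\lceil\log n\rceil,\qquad \ell=Cg,\qquad r=\ell+6g.$$

Let $F$ be the field with $2^r$ elements, identified linearly with $\{0,1\}^r$ by means of the first irreducible polynomial of degree $r$. A *seed* is a pair $\sigma=(a,b)\in F^2$. For $1\le|y|\le n$, let $h_\sigma(y)$ consist of the first $\ell$ bits of

$$b\sum_{i<|y|}y[i]\,a^i .$$

Expectations over seeds $\sigma$ and over strings $v\in\{0,1\}^\ell$ are uniform.

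Our first lemma is a form of the leftover hash lemma [8].

**Lemma 3.1.** *Let $f:F^2\times\{0,1\}^\ell\to[0,1]$, let $\eta=1/(8n^2)$, and let $1\le j\le n$. At most $2^{\ell+5g}$ strings $y\in\{0,1\}^j$ satisfy*

$$\mathrm E_\sigma f(\sigma,h_\sigma(y))>\mathrm E_{\sigma,v}f(\sigma,v)+\eta .$$

*Proof.* Let $B$ be the set of these strings, and assume that $B\ne\emptyset$. Distinct $y,y'\in B$ define distinct polynomials, which agree at fewer than $n$ points $a$. At every other point their difference times $b$ is uniform. Thus $h_\sigma(y)=h_\sigma(y')$ with probability at most $2^{-\ell}+n2^{-r}$.

Let $P_\sigma$ be the distribution of $h_\sigma(y)$ when $y$ is uniform in $B$. The collision bound gives

$$\mathrm E_\sigma\sum_v\big(P_\sigma(v)-2^{-\ell}\big)^2\le\frac1{|B|}+n2^{-r}.$$

By the definition of $B$ and the Cauchy-Schwarz inequality,

$$\eta<\mathrm E_\sigma\sum_v\big(P_\sigma(v)-2^{-\ell}\big)\Big(f(\sigma,v)-\frac12\Big)\le\frac12\Big(\frac{2^\ell}{|B|}+n2^{\ell-r}\Big)^{1/2}.$$

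Since $n\ge64$, we have $n2^{\ell-r}\le n^{-5}\le\eta^2$. It follows that $|B|\le2^\ell/\eta^2=64n^42^\ell\le2^{\ell+5g}$. □

The next lemma is the main idea of the paper. In part 3 it is essential that the algorithm does not use $d$.

**Lemma 3.2.** *For every martingale $d$ there are a predictor $\pi$ and a map $e:\{0,1\}^{<n}\to\{0,1\}^*$ with the following properties for all $x\in\{0,1\}^{<n}$.*

1. *$d(v)<(1+\frac1n)\,d(\lambda)$ for all $v\sqsubseteq e(x)$.*
2. *$L_\pi(x)\le(1+\frac6C)|e(x)|+(C+6)g$, and $|e(x)|\le Cg|x|$.*
3. *For each $m\le|e(x)|$, the first $m$ bits of $e(x)$ can be computed from $x$ and a self-delimiting advice string of at most $m/C+O(Cg)$ bits. The algorithm runs in polynomial time and does not depend on $d$, $n$, or $C$.*
4. *Given $n$, $C$, and an oracle for $d$, the values $\pi(x)$ and $e(x)$ can be computed in time polynomial in $n^C$ and the lengths of the oracle's answers.*

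*Proof.* We may assume that $d(\lambda)=1$. Let $d^*$ be the martingale that agrees with $d$ until $d$ first reaches a value of at least $1+\frac1n$, and that is constant thereafter. One bit can at most double a martingale, so $d^*\le4$.

A *state* is a list $(y_1,\dots,y_j)$ of nonempty strings of length at most $n$, called *phrases*. Given a state, write

$$e_\sigma=h_\sigma(y_1)\cdots h_\sigma(y_j),\qquad V=\mathrm E_\sigma\,d^*(e_\sigma).$$

The initial state is the empty list, for which $V=1$. Call a nonempty string $y$ with $|y|<n$ *exposed* in the given state if

$$\mathrm E_\sigma\,d^*\big(e_\sigma h_\sigma(y)\big)>V+\frac1{2n^2}.$$

The martingale property gives $\mathrm E_v\,d^*(e_\sigma v)=d^*(e_\sigma)$. Applying Lemma 3.1 to $f(\sigma,v)=\frac14d^*(e_\sigma v)$, we see that at most $2^{\ell+5g}$ strings of each length are exposed.

Let $Y$ be the tree consisting of all strings of length less than $n$ whose nonempty prefixes are all exposed. In particular, $\lambda\in Y$. The *dictionary* of the state is

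$$W=\{yb\mid y\in Y,\ b\in\{0,1\},\ yb\notin Y\}.$$

Every sequence has exactly one prefix in $W$, and

$$|W|=|Y|+1\le2+(n-1)2^{\ell+5g}\le2^{\ell+6g}.\tag{3.1}$$

Note also that no element of $W$ of length less than $n$ is exposed.

Starting in the initial state, parse $x$ by repeatedly removing a prefix that lies in the current dictionary and appending it to the state. This writes $x$ uniquely as

$$x=y_1\cdots y_Mu,$$

where each $y_j$ lies in the dictionary $W_j$ of the state $(y_1,\dots,y_{j-1})$, and $u$ lies in the tree of the final state. Let $W_{M+1}$ be the final dictionary, and define

$$\pi(x)=\frac{|\{y\in W_{M+1}\mid u\sqsubseteq y\}|}{|W_1|\cdots|W_{M+1}|}.$$

This is the probability of obtaining the prefix $x$ when each phrase is drawn uniformly from the current dictionary. It therefore satisfies the predictor condition, and we extend $\pi$ to longer strings by halving. Define $e(x)=e_\sigma$, where $\sigma$ is the first seed that minimizes $d^*(e_\sigma)$ in the final state.

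To see that part 1 holds, note that no phrase of $x$ is exposed when it is appended. Each phrase thus raises $V$ by at most $1/(2n^2)$. Since $M<n$, we have $d^*(e(x))\le V<1+\frac1n$. By the definition of $d^*$, the martingale $d$ stays below $1+\frac1n$ on all prefixes of $e(x)$.

We have $|e(x)|=M\ell$ and $M\le|x|$. By (3.1), $L_\pi(x)\le(M+1)(\ell+6g)$. This gives part 2.

For part 3, the advice specifies $g$, $C$, $m$, the irreducible polynomial, and the chosen seed, using $O(Cg)$ bits. It then lists the lengths of the first $\lceil m/\ell\rceil$ phrases, using $g$ bits for each. The algorithm cuts $x$ at the indicated places and hashes the pieces.

For part 4, there are $n^{O(C)}$ seeds, and each tree $Y$ has $n^{O(C)}$ nodes. We build $Y$ level by level, testing only the children of nodes already found. Each test is an exact average over all seeds. At most $n$ trees are built. □

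## 4 Extraction from Individual Sequences

We now apply Lemma 3.2 along an infinite sequence. The output must defeat all p-martingales, so we introduce them one at a time. The times at which they are introduced must be chosen so that the output never falls behind.

**Theorem 4.1.** *There is a polynomial $t$ with the following property. If $S\in\mathbf C$ and $0<\beta<\dim_{\rm p}(S)$, then there is a p-random sequence $R$ such that*

$$K^t\big(R{\upharpoonright}m\ \big|\ S{\upharpoonright}\lfloor m/\beta\rfloor\big)=o(m).$$

*Proof.* Fix $\alpha$ with $\beta<\alpha<\dim_{\rm p}(S)$, and let $d_1,d_2,\dots$ be a list of all p-martingales. The list need not be effective. *Block $i$* of a sequence consists of the $2i+1$ bits in positions $i^2,\dots,(i+1)^2-1$.

A *schedule* is a finite or infinite list $\tau$ of integers $i_1<i_2<\cdots$ with $i_k\ge2^{k+2}$. Let $k(i)$ be the number of entries of $\tau$ that are at most $i$, so that $k(i)\le\log i$.

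A schedule determines the following process, which reads an input sequence and maintains an output string $z$ and a function $D$. Initially $z=\lambda$ and $D=0$. Each bit before block $i_1$ is given conditional probability $\frac12$ and produces no output. For each block $i\ge i_1$ the process does three things.

(i) If $i=i_k$, it adds the martingale $2^{-k}d_k/d_k(z)$ to $D$.

(ii) It applies Lemma 3.2 with $n=i^2$, with $C=k(i)$, and with the martingale $v\mapsto D(zv)$. The resulting $\pi$ supplies the conditional probabilities within the block.

(iii) After reading the contents $x$ of the block, it appends $e(x)$ to $z$.

These conditional probabilities define a predictor $\Pi_\tau$. If $\tau$ is finite, then $C$ is bounded, $z$ has polynomial length, and $D$ is a combination of boundedly many p-martingales. Thus $\Pi_\tau$ is a p-predictor by part 4 of Lemma 3.2.

We construct an infinite schedule by recursion. Given a finite schedule $\tau$, let $j_0$ be the least $j$ for which the extension $\tau j$ is a schedule, and let

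$$\Pi^*=j_0\sum_{j\ge j_0}\frac{\Pi_{\tau j}}{j(j+1)}.$$

If $j^2\ge|w|$, then $\Pi_{\tau j}(w)=\Pi_\tau(w)$. The other terms are computable within a common polynomial time bound, so $\Pi^*$ is a p-predictor. Since $\alpha<\dim_{\rm p}(S)$, there is a $j\ge j_0$ such that

$$L_{\Pi^*}(S{\upharpoonright}i^2)\ge\alpha i^2+\log\big(i(i+1)\big)\qquad\text{for all }i\ge j.$$

We take this $j$ as the next entry of the schedule. Since $\Pi^*\ge\Pi_{\tau j}/(j(j+1))$, the loss of $\Pi_{\tau j}$ on $S{\upharpoonright}i^2$ is at least $\alpha i^2$ for all $i\ge j$.

Let $\Pi$ be the predictor of the resulting infinite schedule. For $i_k\le i\le i_{k+1}$, it agrees on $S{\upharpoonright}i^2$ with the predictor of $(i_1,\dots,i_k)$. Hence

$$L_\Pi(S{\upharpoonright}i^2)\ge\alpha i^2\qquad\text{for all }i\ge i_1.\tag{4.1}$$

Run the process with this schedule on $S$. Let $z_i$ be the output before block $i$, and let $e_i$ be the string appended for block $i$. Since $k(j)\to\infty$, for every $\delta>0$ we have

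$$\sum_{i_1\le j<i}\frac{|e_j|}{k(j)}\le\delta|z_i|+O(1).\tag{4.2}$$

Summing part 2 of Lemma 3.2 over the blocks gives

$$L_\Pi(S{\upharpoonright}i^2)\le(1+6\delta)|z_i|+O(i\log^2i).$$

Together with (4.1), this implies that $|z_i|\ge(\alpha-o(1))\,i^2$. In particular, the outputs converge to an infinite sequence $R$.

To see that $R$ is p-random, consider the current value $D(z)$. Step (i) increases it by $2^{-k}$. By part 1 of Lemma 3.2, at no point during block $i$ is it multiplied by more than $1+i^{-2}$. It is therefore always at most $\prod_{i\ge8}(1+i^{-2})<2$. From block $i_k$ on, $D$ dominates a fixed positive multiple of $d_k$. Thus every $d_k$ is bounded on the prefixes of $R$.

Now let $m$ be large, and let $i$ be least with $|z_i|\ge m$. Then $|z_{i-1}|<m$, so $(\alpha-o(1))\,i^2\le m$, whence $i^2\le\lfloor m/\beta\rfloor$. Also $|e_{i-1}|=O(i\log^2i)$, so $|z_i|=m+o(m)$. By part 3 of Lemma 3.2, a fixed polynomial-time algorithm computes $R{\upharpoonright}m$ from $S{\upharpoonright}i^2$ and

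$$\sum_{i_1\le j<i}\frac{|e_j|}{k(j)}+O(i\log^2i)$$

bits of advice. By (4.2), this quantity is $o(m)$. □

**Corollary 4.2.** *If $0<\beta<\dim_{\rm p}(S)$, then there is a p-random sequence $R$ such that*

$$\mathcal K_{\rm p}(R)\le\frac{\mathcal K_{\rm p}(S)}\beta\qquad\text{and}\qquad\mathcal K^{\rm str}_{\rm p}(R)\le\frac{\mathcal K^{\rm str}_{\rm p}(S)}\beta .$$

*Proof.* Take $R$ from Theorem 4.1. For $m\le\beta n$, a polynomial-time program for $S{\upharpoonright}n$ becomes a program for $R{\upharpoonright}m$ after $o(n)$ bits are added, and its running time remains polynomial in $n$. For the first inequality, use $m=\lfloor\beta n\rfloor$. For the second, use $n=\lceil m/\beta\rceil$. □

Thus, if some sequence of strong complexity rate 0 has positive p-dimension, however small, then some sequence of strong complexity rate 0 is p-random.

## 5 Dimension and Time-Bounded Kolmogorov Complexity

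Corollary 4.2 already gives (1.3) for singletons. To treat sets and finite strings we need a single predictor that works on all inputs.

**Definition.** $\gamma=\inf\{\mathcal K_{\rm p}(R)\mid R\text{ is p-random}\}$.

**Definition.** A real number $c\in(0,1)$ is *detectable* if for every polynomial $t$ there are $\delta>0$ and martingales $d_1,d_2,\dots$ with the following properties.

(i) $d_m(v)$ is computable in time polynomial in $m+|v|$.

(ii) For all sufficiently large $m$, every $z\in\{0,1\}^m$ with $K^t(z)\le cm$ has a prefix $v$ such that $d_m(v)\ge(1+\delta)d_m(\lambda)$.

**Lemma 5.1.** *Every $c\in(0,\gamma)$ is detectable.*

*Proof.* Assume that $c$ is not detectable, and fix a polynomial $t$ that witnesses this. It suffices to show that $\gamma\le c$. Applying the assumption to constant families of martingales gives the following statement.

$(*)$ For every p-martingale $d$ and every $\delta>0$ there are arbitrarily long strings $z$ such that $K^t(z)\le c|z|$ and $d(v)<(1+\delta)d(\lambda)$ for all $v\sqsubseteq z$.

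List the p-martingales as $d_1,d_2,\dots$, and let $w_0=\lambda$ and $D_0=0$. For $k\ge1$, put

$$D_k=D_{k-1}+2^{-k}d_k/d_k(w_{k-1}).$$

Apply $(*)$ to the p-martingale $v\mapsto D_k(w_{k-1}v)$, with $\delta=2^{-k}$, to obtain a string $z_k$ of length at least $k(|w_{k-1}|+1)$. Put $w_k=w_{k-1}z_k$, and let $R$ be the limit of the $w_k$.

For $w_{k-1}\sqsubseteq w\sqsubseteq w_k$ we have $D_k(w)\le\prod_{j\ge1}(1+2^{-j})<3$. Hence every $d_k$ is bounded on the prefixes of $R$, and $R$ is p-random. On the other hand, there is a polynomial $t'$ such that

$$K^{t'}(w_k)\le c|z_k|+2|w_{k-1}|+O(1)\le(c+o(1))|w_k|.$$

Thus $\gamma\le\mathcal K_{\rm p}(R)\le c$. □

Detectability asks only for a small gain on compressible strings. The next theorem turns this into a bound on the loss for all strings.

**Theorem 5.2.** *Let $c$ be detectable. For every polynomial $t$ and every $\epsilon>0$ there is a p-predictor $\Pi$ such that, for all sufficiently long strings $w$,*

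$$L_\Pi(w)\le(1/c+\epsilon)K^t(w)+|w|^\epsilon.$$

*Proof.* Fix integers $a>1/\epsilon$ and $C>1/c$ such that

$$\frac{1+6/C}{c-1/C}<\frac1c+\epsilon .$$

Choose a polynomial $t'$ so large that, whenever $n\le m^a$, the following can be done within $t'(m)$ steps: run a program for $t(n)$ steps to obtain a string of length less than $n$, and then apply the algorithm in part 3 of Lemma 3.2 with at most $m$ bits of advice. That algorithm uses no martingale, so $t'$ can be chosen first. Now take $\delta$ and $d_1,d_2,\dots$ from the definition of detectability for $t'$.

For $n\ge64$ and $m\ge1$, let $\pi_{n,m}$ and $e_{n,m}$ be given by Lemma 3.2 for $n$, $C$, and $d_m$. Let $\Pi_{n,m}$ give each of the first $\lfloor n^{1/a}\rfloor$ bits conditional probability $\frac12$, and let it use the conditional probabilities of $\pi_{n,m}$ thereafter. Its loss exceeds that of $\pi_{n,m}$ by at most $n^{1/a}$. Define

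$$\Pi(w)=\frac12\,2^{-|w|}+32\sum_{n\ge64}\frac1{n^3(n+1)}\sum_{m=1}^{n^2}\Pi_{n,m}(w).$$

The weights sum to 1. If $n\ge|w|^a$, then $\Pi_{n,m}(w)=2^{-|w|}$, so only polynomially many terms need to be computed individually. Thus $\Pi$ is a p-predictor.

Let $w$ be long, let $n=|w|+1$, and let $k=K^t(w)$. If $k\ge|w|$, then the first term of $\Pi$ gives the required bound. Assume that $k<|w|$, and put

$$m=\left\lceil\frac{k+n^{1/a}}{c-1/C}\right\rceil .$$

Then $n^{1/a}\le m\le n^2$.

We claim that $|e_{n,m}(w)|<m$. Otherwise, let $z$ consist of the first $m$ bits of $e_{n,m}(w)$. By part 3 of Lemma 3.2 and the choice of $t'$,

$$K^{t'}(z)\le k+\frac mC+O(C\log n)\le cm .$$

Hence $d_m$ reaches $(1+\delta)d_m(\lambda)$ on a prefix of $z$. For $n>1/\delta$ this contradicts part 1 of Lemma 3.2, and the claim follows.

By the claim and part 2 of Lemma 3.2,

$$L_\Pi(w)\le\Big(1+\frac6C\Big)m+n^{1/a}+O(\log n)\le\Big(\frac1c+\epsilon\Big)k+O(n^{1/a}).$$

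Since $1/a<\epsilon$, this proves the theorem. □

Lemma 5.1 and Theorem 5.2 establish (1.4), and they have the following consequence for sequences.

**Theorem 5.3.** *For all $X\subseteq\mathbf C$,*

$$\gamma\dim_{\rm p}(X)\le\mathcal K_{\rm p}(X)\le\dim_{\rm p}(X)$$

*and*

$$\gamma\,{\rm Dim}_{\rm p}(X)\le\mathcal K^{\rm str}_{\rm p}(X)\le{\rm Dim}_{\rm p}(X).$$

*Moreover, every detectable $c$ satisfies $c\le\gamma$.*

*Proof.* The right-hand inequalities are part 2 of Observations 2.1. Let $c$ be detectable. Apply Theorem 5.2 with $\epsilon<1$ to the prefixes of each $S\in X$ and divide by their lengths. Since $t$ and $\epsilon$ are arbitrary, we obtain

$$c\dim_{\rm p}(X)\le\mathcal K_{\rm p}(X),\qquad c\,{\rm Dim}_{\rm p}(X)\le\mathcal K^{\rm str}_{\rm p}(X).$$

The left-hand inequalities now follow from Lemma 5.1. If $R$ is p-random, then taking $X=\{R\}$ gives $c\le\mathcal K_{\rm p}(R)$. Hence $c\le\gamma$. □

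Since p-random sequences have p-dimension 1, the constant in the first inequality cannot be increased, even for singletons.

## 6 Dimension and Natural Proofs

We now express $\gamma$ in terms that do not mention martingales or infinite sequences.

**Definition.** A real number $c\in(0,1)$ is *testable* if for every polynomial $t$ there is a set $T\in{\rm P}$ such that, for all sufficiently large $m$,

(i) $T$ contains every $z\in\{0,1\}^m$ with $K^t(z)\le cm$, and

(ii) $T$ contains at most half of $\{0,1\}^m$.

Let $\nu$ be the supremum of the testable numbers, with $\nu=0$ if there are none.

The complement of such a set $T$ is a natural property in the sense of Razborov and Rudich [23]. It is large and easy to decide, and it certifies that its members cannot be compressed to a fraction $c$ of their length within time $t$.

**Notation.** (H) is the statement that, for some $\epsilon>0$, some language in ${\rm E}={\rm DTIME}(2^{O(n)})$ requires circuits of size $2^{\epsilon n}$ for all sufficiently large $n$.

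We use two published results. In the second, ${\rm DistNP}\subseteq{\rm AvgP}$ is the usual statement that NP is easy on average [2].

**Theorem 6.1.**

1. (Impagliazzo and Wigderson [13]) *If* (H) *holds, then a deterministic polynomial-time algorithm, given a circuit and $1^k$, estimates the acceptance probability of the circuit to within $1/k$.*
2. (Buhrman, Fortnow, and Pavan [3]) *If ${\rm DistNP}\subseteq{\rm AvgP}$, then* (H) *holds.*

**Theorem 6.2.** *If* (H) *holds, then $\gamma=\nu$. If* (H) *fails, then $\gamma=0$.*

*Proof.* It suffices to show that $\gamma>0$ implies (H) and $\nu\ge\gamma$, and that (H) implies $\gamma\ge\nu$.

Assume that $\gamma>0$. Let $0<c<c'<\gamma$, and choose $\epsilon\in(0,1)$ with $(1/c'+\epsilon)c<1$. Given a polynomial $t$, let $\Pi$ be the predictor of Theorem 5.2 for $c'$, $t$, and $\epsilon$. The set

$$T=\{z\mid\Pi(z)\ge2^{1-|z|}\}$$

is in P and contains at most half of the strings of each length. It contains every sufficiently long $z$ with $K^t(z)\le c|z|$. Thus $c$ is testable, and $\nu\ge\gamma$.

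To see that (H) holds, choose $t$ so that the truth table of every $j$-input circuit with at most $2^{j/2}$ gates has $K^t$-complexity $o(2^j)$. Let $u_j$ be the string of length $2^j$ obtained by always choosing a bit whose conditional probability under $\Pi$ is at most $\frac12$. Then $L_\Pi(u_j)\ge2^j$, so $K^t(u_j)=\Omega(2^j)$ by Theorem 5.2. The string $u_j$ is computable in time $2^{O(j)}$. The language whose truth table at length $j$ is $u_j$ therefore witnesses (H).

Now assume (H), and let $c$ be testable. By Theorem 5.3, it suffices to show that $c$ is detectable. Given $t$, take $T$ from the definition of testability, and let $m$ be large. For $|v|\le m$, let $p(v)$ be the fraction of the length-$m$ extensions of $v$ that lie in $T$. Use Theorem 6.1 to compute $q(v)$ with $|q(v)-p(v)|\le1/(4m)$. Define $d_m(\lambda)=1$ and

$$d_m(vb)=d_m(v)+\frac{q(vb)-q(v\bar b)}2\qquad(|v|<m),$$

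where $\bar b=1-b$, and keep $d_m$ constant beyond length $m$. The exact values $p$ satisfy the same recursion with $p$ in place of $q$, so

$$\big|d_m(v)-\big(1+p(v)-p(\lambda)\big)\big|\le\frac14\qquad(|v|\le m).$$

Since $p(\lambda)\le\frac12$, the function $d_m$ is positive, and $d_m(z)\ge\frac54$ for all $z\in T$ of length $m$. Taking $d_m$ constant for the finitely many remaining $m$, we see that $c$ is detectable. □

We can now say exactly when (1.1) holds in polynomial time.

**Corollary 6.3.** *The following conditions are equivalent.*

1. *$\dim_{\rm p}(S)=\mathcal K_{\rm p}(S)$ for every sequence $S$.*
2. *$\mathcal K_{\rm p}(R)=1$ for every p-random sequence $R$.*
3. *For every polynomial $t$ and every $\epsilon>0$ there is a p-predictor whose loss on every sufficiently long $w$ is at most $(1+\epsilon)K^t(w)+|w|^\epsilon$.*
4. *$\dim_{\rm p}(X)=\mathcal K_{\rm p}(X)$ and ${\rm Dim}_{\rm p}(X)=\mathcal K^{\rm str}_{\rm p}(X)$ for every $X\subseteq\mathbf C$.*
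5. (H) *holds, and every $c\in(0,1)$ is testable.*

*Proof.* Condition 1 implies condition 2 by Observations 2.1. Condition 2 says that $\gamma=1$, so it implies condition 3 by Lemma 5.1 and Theorem 5.2. Condition 3 and Observations 2.1 give condition 4, which contains condition 1. Conditions 2 and 5 are equivalent by Theorem 6.2. □

Under these conditions the rate in Theorem 4.1 is optimal for every $S$. Extraction at a rate $\beta>\dim_{\rm p}(S)$ would give a p-random $R$ with $\mathcal K_{\rm p}(R)\le\mathcal K_{\rm p}(S)/\beta<1$.

**Corollary 6.4.** *If ${\rm DistNP}\subseteq{\rm AvgP}$, then the conditions of Corollary 6.3 hold.*

*Proof.* Statement (H) holds by Theorem 6.1. Fix a rational $c<1$ and a polynomial $t$. The set $\{z\mid K^t(z)\le c|z|\}$ is in NP. By hypothesis, it has a polynomial-time algorithm that never errs and that fails to answer on at most a quarter of the strings of each length. Let $T$ consist of the strings on which this algorithm does not answer "no." Then $T$ contains all the compressible strings, and its density at length $m$ is at most $\frac14+2^{(c-1)m+1}$. Thus $c$ is testable. □

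In the other direction, one-way functions yield pseudorandom generators of any polynomial stretch [8]. A set $T$ witnessing testability would break such a generator, so $\gamma=\nu=0$ in that case. This agrees with the separation in [21].

The next corollary concerns the class ${\rm SIZE}(\alpha2^n/n)$ of languages that have circuits of size at most $\alpha2^n/n$ for all large $n$. Languages are identified with their characteristic sequences. Lutz [17] proved that for $\alpha\in[0,1]$ this class has Hausdorff dimension $\alpha$, and that polynomial-space gales achieve this value.

**Corollary 6.5.** *If $\gamma>0$, then $\dim_{\rm p}({\rm P/poly})=0$ and, for all $\alpha\in(0,1]$,*

$$\alpha\le\dim_{\rm p}\big({\rm SIZE}(\alpha2^n/n)\big)\le\alpha/\gamma .$$

*Proof.* A circuit with $s\ge n$ gates has an efficiently decodable description of $s\log s+O(s)$ bits [6]. Describing one circuit for each length up to $n$ shows that $\mathcal K_{\rm p}({\rm SIZE}(\alpha2^n/n))\le\alpha$ and $\mathcal K_{\rm p}({\rm P/poly})=0$. Theorem 5.3 gives the upper bounds. The lower bound holds because p-dimension is at least Hausdorff dimension. □

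We do not know whether $\gamma$ must be 0 or 1. The proofs in sections 3 through 5 relativize, and the following theorem shows that no relativizing argument can establish such a dichotomy.

**Theorem 6.6.** *For every rational $s\in(0,1)$ there is an oracle relative to which $\gamma=s$.*

*Proof.* Let $n_1$ be large and let $n_{i+1}=2^{n_i}$. Choose independent, uniformly random strings $p_i$ and $x_i$ of lengths $\lfloor sn_i\rfloor$ and $n_i-\lfloor sn_i\rfloor$. The oracle consists of a PSPACE-complete set together with all triples $(p_i,j,x_i[j])$. Call the triples with first component $p_i$ *entry $i$*. We show that $\gamma=s$ with probability 1.

To see that $\gamma\le s$, let $u_i$ be $x_ip_i$ with its last $\lfloor\sqrt{n_i}\rfloor$ bits removed, and let $R=u_1u_2\cdots$. The oracle supplies $x_i$ from $p_i$, so $\mathcal K_{\rm p}(R)\le s$.

Every relativized p-martingale is given by a clocked oracle machine that specifies each bet as a fraction in $(-1,1)$ of its capital. Run such a machine on $R$, but hide the entries $i,i+1,\dots$ while it bets on $u_i$. Its capital is then a nonnegative martingale in the probabilistic sense, and so is almost surely bounded.

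For large $i$, its queries during $u_i$ are too short to mention any later $p_j$. They mention $p_i$ with probability at most $n_i^{O(1)}2^{-\sqrt{n_i}}$, since the removed bits are never seen. By the Borel-Cantelli lemma, hiding the entries almost surely changes only finitely many bets. There are countably many machines, so $R$ is almost surely p-random relative to the oracle.

To see that $\gamma\ge s$, note that almost surely the unrelativized Kolmogorov complexity of $p_i$ is at least $sn_i-O(\log n_i)$ for all $i$. Let $c<s$, and suppose that an oracle program of length at most $cm$ prints $z\in\{0,1\}^m$ within $t(m)$ steps. Let $i$ be the largest index for which it mentions $p_i$ in a query, if there is one.

The entries before $i$ can be described in $O(\log m)$ bits. Together with the program and the time of the first query that mentions $p_i$, they determine $p_i$. Hence $sn_i\le cm+O(\log m)$. If $x_i$ is also supplied, then the whole computation can be simulated in polynomial space without an oracle. Whether or not $i$ exists, $z$ therefore has a polynomial-space description of at most

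$$cm+\frac{1-s}{s}\,cm+O(\log m)=\frac cs\,m+O(\log m)$$

bits.

Let $A_m$ be the set of strings of length $m$ that have such descriptions, and let $N(v)$ count its elements that extend $v$. Put

$$d_m(v)=1+\frac{2^{|v|}N(v)}{1+|A_m|}\qquad(|v|\le m),$$

and keep $d_m$ constant beyond length $m$. These martingales are computable in polynomial time with the PSPACE oracle. They start below 2, and they are exponentially large on $A_m$ because $c<s$. Thus $c$ is detectable relative to the oracle, and $\gamma\ge c$ by Theorem 5.3. □

We end with the earlier work that is closest to ours.

Apart from [12] and [21], the main previous link between p-dimension and description length is due to López-Valdés and Mayordomo [16]. They characterized p-dimension by a restricted class of polynomial-time compressors. Doty [4] and Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang [5] studied dimension extraction in settings where dimension is already known to be a rate of information. That fact is unavailable for Theorem 4.1. Miller [20] showed that constructive dimension cannot always be increased without advice. Nandakumar, Akhil S, and Tiwari [22] studied the opposite problem of decoding a given sequence from a p-random one.

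Regan, Sivakumar, and Cai [24] discovered the connection between martingales and natural proofs. The two conversions in the proof of Theorem 6.2 follow their approach. The new ingredient is Theorem 5.2, which passes from a constant gain to the rate $1/\gamma$ on all strings.

Lemma 3.2 combines Yao's hybrid argument [28] with leftover hashing [8], and its dictionaries resemble those of Tunstall [26]. Its counterpart in cryptography is the extraction of pseudorandom bits from next-bit pseudoentropy, due to Haitner, Reingold, and Vadhan [7] and Vadhan and Zheng [27]. Those constructions use many independent samples of a distribution, whereas here there is only one fixed string.

Hirahara [9] obtained worst-case approximations of time-bounded Kolmogorov complexity from average-case algorithms. Under hypotheses of this kind, Kabanets and Kolokolova [15] studied chain rules over many blocks, and Hirahara and Nanashima [10] gave an efficient inductive inference algorithm for sequences generated by randomized machines. The last of these is the nearest predecessor of Corollary 6.4. To our knowledge, these papers do not give the bound in condition 3 of Corollary 6.3, which has leading constant $1+\epsilon$ on every individual string.
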